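# A short proof in LAP that Mulmuley's algorithm computes the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ken and Kuroda proved that Mulmuley's algorithm computes the dimension of the image of a matrix. They worked in the theory LAP with an extra axiom, multiplicativity of the determinant over $F(X)$, and transferred the result to $\mathsf{VNC}^2$ by a theorem of Tzameret and Cook. We give a short proof that needs neither the axiom nor that theorem. The rank formula follows from one application of Sylvester's identity to a rank factorization. The determinant identities we use are proved in LAP itself, in about a page, by deforming a matrix to the shift or the identity.

## 1. Introduction

### Setting

The theory LAP of Soltys and Cook [SC] has three sorts: indices, elements of a field $F$, and matrices. Its terms provide index arithmetic, field operations, dimensions, entries, sums of entries, case distinctions on indices, matrices with entries given by a term, and matrix powers. It has induction for open formulas only. We use the first-order presentation in [KK].

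The characteristic polynomial $p_A(z)$ is *defined* by Berkowitz's recursion [Be]. The empty matrix has polynomial $1$. If
$$A=\begin{pmatrix}a&\rho\\ \sigma&M\end{pmatrix},\qquad q=p_M=\sum_i q_iz^i,$$
where $a$ is a scalar, then
$$p_A(z)=(z-a)q(z)-\rho\,Q(z)\,\sigma,\qquad Q(z)=\sum_{i,j\ge0}q_{i+j+1}z^iM^j. \tag{1}$$
This is the usual multiplication by the Toeplitz matrix with first column $(1,-a,-\rho\sigma,-\rho M\sigma,\dots)$. For $A$ of order $n$, put $\det A=(-1)^np_A(0)$. Let $\mu(A)$ be the least $i$ such that $z^i$ has a nonzero coefficient in $p_A$.

For an $m\times n$ matrix $A$ over $F$, put
$$N=m+n,\qquad S=\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},\qquad D=\operatorname{diag}(1,X,\dots,X^{N-1}).$$
Mulmuley's algorithm [Mu] outputs
$$\operatorname{rank}A:=\left\lfloor \frac{N-\mu(DS)}2\right\rfloor .$$
Throughout, "rank" means this number. A column of $A$ is a *pivot* if it is not a linear combination of the earlier columns.

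### Previous results

Soltys and Cook [SC] showed in LAP that multiplicativity of the determinant implies the Cayley–Hamilton theorem. They proved both statements in a stronger theory, whose induction formulas may quantify over matrices. Whether LAP proves them was left open [SC, So, CF]. Tzameret and Cook [TC], building on Hrubeš and Tzameret [HT], proved both over $\mathbb Z$ in $\mathsf{VNC}^2$.

Ken and Kuroda [KK] define LAPPD as LAP plus multiplicativity over $F(X)$. Their main theorem is part (i) of Theorem 1 below, with LAPPD in place of LAP. They also obtain the characterizations of rank by rows and by minors, and use [TC] to interpret LAPPD in $\mathsf{VNC}^2$ with $F=\mathbb Q$. Theirs is the only earlier proof of these results that I know.

### Results

**Theorem 1.** *LAP proves the following for every matrix $A$ over $F$.*

*(i) The pivot columns form a basis of $\operatorname{im}A$, and their number is $\operatorname{rank}A$.*

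*(ii) Every basis of the column space or the row space has $\operatorname{rank}A$ elements, and no independent family in either space has more.*

*(iii) The largest order of a nonzero minor of $A$ is $\operatorname{rank}A$.*

**Theorem 2.** *Let $R$ be $F$, or a polynomial ring over $F$ in a fixed finite number of variables. LAP proves the following for matrices over $R$.*

*(a) $p_A(A)=0$ for square $A$.*

*(b) $z^kp_{UV}(z)=z^np_{VU}(z)$ for $U$ of size $n\times k$ and $V$ of size $k\times n$.*

*(c) $\det(AB)=\det A\det B$ for square $A,B$ of the same order.*

**Corollary 3.** *LAPPD and LAP have the same theorems. The theories $\mathsf{V\#L}$ and $\mathsf{VNC}^2$ interpret LAPPD with $F=\mathbb Q$, and so prove Theorems 1 and 2 over $\mathbb Q$.*

The algebraic statements are classical. What is new is their short derivation in LAP alone. This also answers the question above about LAP, and the corresponding questions about $\mathsf{V\#L}$ in [CF, TC, KK].

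### What is simpler

The proof in [KK] first makes $F(X)$ a model of LAP. It decomposes $F(X)^N$ into the kernel and image of $DS$, builds bases of both, and changes basis. To follow the characteristic polynomial through this change, it proves an identity theorem for polynomials and compares $p_A$ with $\det(zI-A)$. Here Lemma 7 replaces all these steps, and we never compute with rational functions.

That proof also imports the derivation of Cayley–Hamilton and cofactor expansion from multiplicativity. For $\mathsf{VNC}^2$ it further needs [TC], with its homogenization, balancing and evaluation of circuits, and a comparison of two definitions of the determinant. Section 3 replaces all of this.

### Borrowed ideas

The coding devices in Section 2 are those of [SC, KK]; we recall their proofs. The first-column step in Theorem 2(a) occurs in [SC]. Reducing Cayley–Hamilton to matrices with a cyclic vector is classical. Deformation from a convenient matrix comes from Strassen's elimination of divisions [St], which Kaltofen [Ka] applied to Krylov sequences and which is also used in [HT, TC].

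Lemma 5 is Mulmuley's leading-term argument, with one variable instead of two. Selecting pivots in parallel goes back to [BGH] and is used in [KK]. Generalized inverses are obtained from Mulmuley's construction in [DGL].

## 2. Working in LAP

We argue in an arbitrary model of LAP, which suffices by the completeness theorem. From [SC] we take only elementary matrix algebra:

- the rules for finite sums, transposes and blocks, and the ring laws;
- the product of a sequence of matrices given by a term is again a term, and satisfies the expected recurrence. (It is a block of a power of the matrix that has the factors on its block superdiagonal.)

Empty matrices follow the usual conventions. We write $e_i$ for the unit vectors. The *shift* $J$ sends $e_i$ to $e_{i+1}$ and the last unit vector to $0$.

**2.1. Bounded formulas.** Call a formula *bounded* if all its quantifiers are bounded index quantifiers. Each bounded $\varphi$ has a field term $[\varphi]$ equal to $1$ when $\varphi$ holds and $0$ otherwise. For index comparisons, use a case distinction. Then set
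$$[a=b]=1-(a-b)(a-b)^{-1},\qquad [\neg\varphi]=1-[\varphi],$$
$$[\varphi\wedge\psi]=[\varphi][\psi],\qquad [\forall i\le n\,\varphi(i)]=\prod_{i\le n}[\varphi(i)].$$
The last clause is verified by open induction on the partial products. Matrix equality reduces to equality of dimensions and entries.

Hence induction and the least number principle hold for bounded formulas. A least witness $l\le n$ of a bounded formula may be used inside a field term, since
$$t(l)=\sum_{i\le n}[\,i\text{ is the least witness}\,]\,t(i).$$

**2.2. Counting.** Let $\varphi(j)$ be bounded, where $1\le j\le n$, and take $J$ of order $n+1$. By induction on $j$,
$$\prod_{i=1}^{j}\bigl(I+[\varphi(i)](J-I)\bigr)\,e_1=e_{1+\nu(j)}$$
for a unique $\nu(j)\le j$. The function $\nu$ starts at $0$ and increases by one exactly where $\varphi$ holds. So $r=\nu(n)$ counts these indices. The columns of the $n\times r$ *selection matrix*
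$$E_{jl}=[\varphi(j)\wedge\nu(j)=l]$$
are the vectors $e_j$ with $\varphi(j)$, in increasing order.

**2.3. Polynomials.** A matrix of polynomials in a fixed number of variables is stored as its array of coefficients. In each family we use, dimensions and degrees are bounded by a fixed polynomial in those of the input. Sums are coefficientwise and products are convolutions, so the laws of matrix algebra follow by rearranging finite sums over $F$. Equations between such matrices are bounded formulas.

For iterated products, replace $B=\sum B_iX^i$ by the block Toeplitz matrix $\widehat B=(B_{i-j})_{0\le i,j<L}$, where $B_i=0$ for $i<0$. Then $\widehat{BB'}=\widehat B\,\widehat{B'}$. Take $L$ larger than the sum of the degree bounds of the factors, and read their product from the first block column of the product of their Toeplitz matrices. Its recurrence follows by induction. For several variables, repeat this once per variable.

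Thus powers and the coefficients of $p_A$ are terms over these rings too. Substituting $0$ or $1$ for a variable respects sums and products. By induction, it respects powers and recursion (1). Comparing leading coefficients shows that $F[X]$ has no zero divisors.

In [KK], a matrix over $F(X)$ is stored as $B/g$, with $B$ and $g\neq0$ polynomial. For $B$ of order $n$, induction along (1) shows that the coefficient of $z^i$ in $p_{B/g}$ is that in $p_B$ divided by $g^{n-i}$. Taking $g=1$ shows that their rank function is ours. Taking $i=0$ gives
$$\det(B/g)=(\det B)/g^n. \tag{2}$$

Every induction below is on a bounded formula about matrices fixed in advance. Statements that quantify over vectors or matrices are used within induction steps, never as induction formulas.

## 3. Proof of Theorem 2

By (1), $p_A$ is monic of degree $n$, and $p_A=(z-a)p_M$ if $\rho=0$. In particular,
$$\det(cI_n)=c^n,\qquad p_{\operatorname{diag}(0_l,M)}=z^lp_M. \tag{3}$$
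In the notation of (1), telescoping gives $(zI-M)Q(z)=q(z)I-q(M)$. Block multiplication therefore shows:
$$\text{if }p_M(M)=0,\text{ then }(zI-A)\,w(z)=p_A(z)\,e_1,\quad\text{where } w(z)=\begin{pmatrix}q(z)\\Q(z)\sigma\end{pmatrix}. \tag{4}$$

Adjoin a new variable $s$ to $R$, and write $\equiv$ for congruence modulo $s$. We use three observations.

- **Deformation.** To prove one of our identities for $A$, it suffices to prove it for $A_*+s(A-A_*)$ and put $s=1$. So, working over $R[s]$, we may assume $A\equiv A_*$ for any matrix $A_*$ we choose.
- **Cancellation.** If $K\equiv I$, then each of $KZ=0$ and $ZK=0$ implies $Z=0$. Indeed, multiplication by $K$ preserves the lowest nonzero coefficient of $Z$ as a polynomial in $s$.
- **Cyclicity.** If $B\equiv J$ has order $n$, then $K_B:=(e_1,Be_1,\dots,B^{n-1}e_1)\equiv I$.

**Proof of (a).** Assume $A\equiv J$. Each lower right square submatrix $B$ of this fixed $A$ is congruent to the shift of its own order. We prove $p_B(B)=0$ by induction on that order. Order $0$ is trivial.

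For the step, the induction hypothesis lets us apply (4) to $B$. Write $p_B=\sum p_iz^i$ and $w=\sum w_iz^i$, with $w_{-1}=0$. Then $p_ie_1=w_{i-1}-Bw_i$, so
$$p_B(B)e_1=\sum_i\bigl(B^iw_{i-1}-B^{i+1}w_i\bigr)=0.$$
Since $p_B(B)$ commutes with the powers of $B$, we get $p_B(B)K_B=0$. Now cancel $K_B$. ∎

Each part is proved for all the rings in the theorem, so later parts may use earlier ones over $R[s]$.

**Proof of (b).** First let $k=n$. Assume $U\equiv I$ and $V\equiv J$, and put $B=VU\equiv J$. By (a),
$$U\,p_{UV}(B)=p_{UV}(UV)\,U=0.$$
Cancelling $U$ gives $p_{UV}(B)=0$. The polynomial $f=p_{UV}-p_B$ has degree less than $n$, and
$$K_B\,(f_0,\dots,f_{n-1})^{\mathsf T}=f(B)e_1=0.$$
Hence $f=0$.

In general, assume $k\le n$ by symmetry. Put $n-k$ zero columns before $U$ and $n-k$ zero rows above $V$. This preserves $UV$ and replaces $VU$ by $\operatorname{diag}(0_{n-k},VU)$. Apply the square case and (3). ∎

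**Proof of (c).** We first show that for each square $A$ and each row index $k$, there is a vector $y$ such that
$$A'y=\det(A')\,e_k\quad\text{whenever $A'$ agrees with $A$ outside row $k$.} \tag{5}$$
For $k=1$, part (a) makes (4) available. Put $z=0$ there and take $y=(-1)^{n+1}w(0)$, which does not depend on the first row. For general $k$, let $P$ be the permutation matrix exchanging $1$ and $k$. By (b), $\det(PA'P)=\det A'$. So if $y$ works for $PAP$ and row $1$, then $Py$ works for $A$ and row $k$.

Now assume $A\equiv I$. Let $A_k$ take its first $k$ rows from $A$ and the rest from $I$, so that $A_k\equiv I$. We prove $\det(A_kB)=\det A_k\det B$ by induction on $k$. The case $k=0$ holds because $\det I=1$.

The matrices $A_{k-1}$ and $A_k$ agree outside row $k$, and so do $A_{k-1}B$ and $A_kB$. Let $y$ and $y'$ be the vectors given by (5) for these two pairs. Then
$$A_j\bigl(By'-\det(B)\,y\bigr)=\bigl(\det(A_jB)-\det A_j\det B\bigr)e_k\qquad(j=k-1,\ k).$$
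For $j=k-1$ the right side is zero. Cancelling $A_{k-1}$ gives $By'=\det(B)\,y$. So the right side is zero for $j=k$ too. The case $k=n$ is (c). ∎

## 4. Proof of Theorem 1

Call a matrix $C$ *injective* if $Cv=0$ implies $v=0$, that is, if its columns are independent.

**Lemma 4.** *Let $C$ be a square matrix over $F$ or $F[X]$. Write $p_C(z)=z^\mu\,(c-z\,h(z))$, where $\mu=\mu(C)$ and $c\ne0$.*

*(i) If $C^2v=0$ implies $Cv=0$ for all $v$, then $cC=C\,h(C)\,C$.*

*(ii) If $C$ is injective, then $\det C\neq0$, that is, $\mu(C)=0$.*

*Proof.* Put $Z=cI-h(C)C$. By Theorem 2(a), $C^{\mu+1}Z=0$. Under either hypothesis, $C^{j+1}Z=0$ implies $C^jZ=0$ for $j\ge1$, column by column. Downward induction gives $CZ=0$, which is (i).

If $C$ is injective, then $Z=0$. By Theorem 2(c) and (3), $\det h(C)\cdot\det C$ is then a power of $c$, and so is nonzero. ∎

**Lemma 5.** *Let $W$ be a matrix over $F$ with $N$ rows, and let $v$ be a vector over $F[X]$. If $W^{\mathsf T}DWv=0$, then $Wv=0$.*

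*Proof.* Suppose $u=Wv\neq0$, and let $d$ be the largest degree of an entry of $u$. Let $\bar u$ and $\bar v$ be the coefficient vectors of $X^d$ in $u$ and $v$. Thus $\bar u=W\bar v\ne0$. Let $i$ be the last index with $\bar u_i\neq0$. Then
$$0=\bar v^{\mathsf T}W^{\mathsf T}DWv=\bar u^{\mathsf T}Du=\sum_{j\le i}\bar u_jX^{j-1}u_j .$$
The terms with $j<i$ have degree less than $d+i-1$. So the coefficient of $X^{d+i-1}$ is $\bar u_i^{\,2}\neq0$, a contradiction. ∎

**Lemma 6.** *There is a term $A^-$ such that $AA^-A=A$ for every matrix $A$ over $F$. Consequently, $b\in\operatorname{im}A$ if and only if $AA^-b=b$.*

*Proof.* Put $C=DS$. The matrix $D$ is injective and $S$ is symmetric. So $C^2v=0$ gives $S^{\mathsf T}DSv=0$, and then $Cv=0$ by Lemma 5. Apply Lemma 4(i) and cancel $D$ on the left:
$$cS=S\,h(C)D\,S.$$
Let $c_lX^l$ be the lowest nonzero term of $c\in F[X]$. Let $H$ be $c_l^{-1}$ times the coefficient matrix of $X^l$ in $h(C)D$. Comparing coefficients of $X^l$ gives $S=SHS$.

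The upper right block of this equation is $A=AA^-A$, where $A^-$ is the lower left $n\times m$ block of $H$. The only choices made were the least indices $\mu$ and $l$, so $A^-$ is a term by §2.1.

Finally, $b=Ax$ implies $AA^-b=AA^-Ax=b$. The converse is immediate. ∎

**Lemma 7.** *Let $A=UV$ over $F$, with $U$ of size $m\times k$ and $V$ of size $k\times n$. Then $\operatorname{rank}A\le k$. Equality holds if $U$ and $V^{\mathsf T}$ are injective.*

*Proof.* We have $S=WTW^{\mathsf T}$, where
$$W=\begin{pmatrix}U&0\\0&V^{\mathsf T}\end{pmatrix},\qquad T=\begin{pmatrix}0&I_k\\I_k&0\end{pmatrix}.$$
Put $G=TW^{\mathsf T}DW$. Theorem 2(b), applied to $DW$ and $TW^{\mathsf T}$, gives $z^{2k}p_{DS}=z^Np_G$. Hence
$$N-\mu(DS)=2k-\mu(G),$$
which proves the inequality.

If $U$ and $V^{\mathsf T}$ are injective, then $W$ is injective over $F$, and coefficientwise over $F[X]$. Since $T^2=I$, Lemma 5 shows that $G$ is injective. So $\mu(G)=0$ by Lemma 4(ii). ∎

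**Proof of Theorem 1.** Apply Lemma 6 to the first $j-1$ columns of $A$. It shows that "column $j$ is a pivot" is equivalent to a bounded formula. Let $r$ be the number of pivots and $E$ their selection matrix (§2.2). Put $U=AE$.

*The pivots form a basis.* In a nontrivial dependence among the columns of $U$, the last column with a nonzero coefficient would not be a pivot. So $U$ is injective.

By induction on $j$, the matrix $UU^-$ fixes the first $j$ columns of $A$. Indeed, a pivot column lies in $\operatorname{im}U$, and any other column is a combination of earlier ones. So $U$ spans $\operatorname{im}A$.

*Every basis has $\operatorname{rank}A$ elements.* Let the $k$ columns of $B$ be any basis of $\operatorname{im}A$, and put $V=B^-A$. By Lemma 6,
$$A=BV,\qquad B=AA^-B=B\,(VA^-B).$$
Since $B$ is injective, $VA^-B=I_k$. Thus $V^{\mathsf T}$ is injective, and Lemma 7 gives $k=\operatorname{rank}A$. In particular $r=\operatorname{rank}A$, which proves (i).

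If $Z$ has $l$ independent columns in $\operatorname{im}A$, then $Z=ZI_l=U(U^-Z)$. So $l=\operatorname{rank}Z\le r$ by Lemma 7. The same lemma, applied to $A^{\mathsf T}=V^{\mathsf T}B^{\mathsf T}$, gives $\operatorname{rank}A^{\mathsf T}=r$. The statements about rows follow, which proves (ii).

*Minors.* Let $E'A$ consist of the $r$ pivot rows of $A$. They span the rows, so $A=YE'A$ for some $Y$, by Lemma 6 transposed. Then $U=Y(E'AE)$, so the $r\times r$ submatrix $E'AE$ is injective. Its determinant is nonzero by Lemma 4(ii).

Since $A=U(U^-A)$, any square submatrix of order $l>r$ is a product $U'V'$ with inner dimension $r$. Theorem 2(b) gives $p_{U'V'}=z^{l-r}p_{V'U'}$, so its determinant is zero. This proves (iii). ∎

## 5. Proof of Corollary 3

Theorem 2(c) over $F[X]$ and equation (2) give multiplicativity over $F(X)$. So LAP proves the extra axiom of LAPPD.

It remains to interpret plain LAP over $\mathbb Q$. We use the following facts from Cook and Fontes [CF].

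- The theory $\mathsf{V\#L}$ has a conservative extension with symbols for the functions in the $\mathsf{AC}^0$ closure of integer matrix powering.
- This extension has induction for $\Sigma^B_0$ formulas in those symbols.
- It proves the axioms of LAP over $\mathbb Z$, with field inversion omitted.

We also use the standard inclusion $\mathsf{V\#L}\subseteq\mathsf{VNC}^2$ (see [TC, §2.2]), which expresses that $\mathsf{VNC}^2$ defines integer matrix powers with their recurrence. None of these facts involves a determinant identity.

Interpret indices as numbers. Represent a rational by two integers, and a rational matrix by an integer matrix with a nonzero common denominator. Interpret equality by cross-multiplication and the field operations as usual, with $0^{-1}=0$. The sum of the entries of $B/g$ is $(\sum B)/g$, and $(B/g)^k=B^k/g^k$.

A matrix whose entries $a_{ij}/b_{ij}$ are given by a term receives the denominator $\prod b_{ij}$ and the numerators
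$$a_{ij}\prod_{(i',j')\ne(i,j)}b_{i'j'}.$$
These iterated products are obtained from matrix powering, as in Section 2.

Every LAP term thus becomes a tuple of functions of the extension. Every open formula becomes a $\Sigma^B_0$ formula in these functions, so open induction holds. The remaining axioms reduce to integer identities by clearing denominators. Hence $\mathsf{V\#L}$, and therefore $\mathsf{VNC}^2$, interprets LAP with $F=\mathbb Q$. ∎
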